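\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Quadratic maps with a trailing critical point]{On the arboreal Galois groups of quadratic maps with a trailing critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Galois action on the iterated preimages of $0$ under $\phi(z)=(z^2+a)/z^2$, whose surjectivity was considered by Goksel and Jones for $a=-2(2m^2-1)^2$. We determine exactly when this representation is surjective for three quarters of all integers $a$, including the odd ones. More generally, for rational $a$ outside an explicit interval, and in nine of the twelve classes of numerator and denominator modulo $4$, we show that surjectivity is decided at the third level of the tree. In the two remaining classes of integers we give infinite surjective families, which include the family of Goksel and Jones. The main tool is quadratic reciprocity between terms of the critical orbit.
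\end{abstract}

\maketitle

\section{Introduction}

Let $a$ be a non-zero rational number, and let
$$\phi(z)=\frac{z^2+a}{z^2}.$$
The critical points of $\phi$ are $0$ and $\infty$, and the first maps to the second. Suppose that $0$ is not periodic. Then the sets $\phi^{-n}(0)$ are the levels of a complete binary rooted tree $T_\infty$, whose truncation at level $n$ we call $T_n$. Put $K_n=\Q(\phi^{-n}(0))$, $G_n=\Gal(K_n/\Q)$ and $G_\infty=\varprojlim G_n$. We regard $G_\infty$ as a subgroup of $\Aut(T_\infty)$. It is the whole group precisely when $[K_n:K_{n-1}]=2^{2^{n-1}}$ for every $n\geq1$.

The main Galois-theoretic result of Goksel and Jones \cite[Theorem 1.2]{GJ} states that $G_\infty=\Aut(T_\infty)$ when $a=-2(2m^2-1)^2$, with $m>0$ and $m\not\equiv1\pmod 4$. This accounts for $O(X^{1/4})$ integers of absolute value at most $X$. Our first result settles the question for a set of integers of density $3/4$.

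\begin{theorem}\label{thm:int}
Let $a\neq-1$ be an integer that is odd, or positive with $a\equiv2\pmod4$, or negative with $a\equiv0\pmod 4$. Then $G_\infty=\Aut(T_\infty)$ if and only if $a\neq-3$ and neither $-a$ nor $a+1$ is a square. Moreover, $G_\infty$ has finite index in $\Aut(T_\infty)$ whenever $-a$ is not a square.
\end{theorem}

We deduce this from a theorem about rational parameters. Let $I$ be the open interval
$$I=\Bigl(-\frac{3+\sqrt5}{2},\,-\frac4{27}\Bigr).$$
The only integers in $I$ are $-1$ and $-2$. For $a\notin I$ we write $a=r/s$ in lowest terms, \emph{with the signs chosen so that $r+s>0$}. There are twelve possibilities for $(r,s)$ modulo $4$.

\begin{theorem}\label{thm:rat}
Let $a=r/s$ be a non-zero rational number outside $I$, and assume that
$$(r,s)\not\equiv(0,1),\ (1,0),\ (2,3)\pmod 4.$$
If $G_3$ acts transitively on $\phi^{-3}(0)$, then $[K_n:K_{n-1}]=2^{2^{n-1}}$ for all $n\geq4$. Furthermore, $G_\infty=\Aut(T_\infty)$ if and only if $-a$, $a+1$ and $a^2+3a+1$ are independent in $\Q^\times/\Q^{\times2}$.
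\end{theorem}

The integers outside $I$ that these theorems omit are the non-negative multiples of $4$ and the negative $a\equiv 2\pmod 4$. Each of these classes contains infinitely many surjective parameters.

\begin{theorem}\label{thm:fam}
We have $G_\infty=\Aut(T_\infty)$ in each of the following cases, where $u$, $m$ and $b$ are positive integers:
\begin{enumerate}
\item $a=-2u^2$ with $u\equiv3\pmod4$;
\item $a=-2(2m^2-1)^2$ with $m\not\equiv1\pmod4$;
\item $a=b^3-b^2$ with $b\equiv2\pmod4$.
\end{enumerate}
\end{theorem}

Part (2) is the statement of \cite[Theorem 1.2]{GJ}. We give a new proof because the argument in \cite{GJ} has a gap. It relies on \cite[Theorem 5.1]{GJ}, whose proof infers from $A_k\equiv6\pmod 8$ that the numerator $A_k$ of $\phi^k(0)+\phi^{k+1}(0)$ has a prime factor congruent to $3$ modulo $4$. However, $A_k$ is negative, and for $a=-6$ one finds $A_3=-2\cdot53$. We therefore do not use \cite[Theorems 5.1 and 5.2]{GJ}, and we do not recover them in their full generality.

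We expect Theorem \ref{thm:int} to hold for every integer $a\notin\{0,-1,-2\}$, but we have not been able to prove this. The three classes excluded from Theorem \ref{thm:rat} are those of $0=0/1$, $\infty=1/0$ and $-2=2/(-1)$. At these parameters the critical orbit degenerates or is finite, which suggests that reciprocity arguments like ours cannot treat these classes completely.

The model for all of this work is the family $x^2+a$, studied for integers $a$ by Odoni \cite{odoni}, Stoll \cite{stoll} and Li \cite{li1,li2}. Stoll \cite{stoll2} has recently extended these results to rational $a$ outside an interval, in six of the twelve classes modulo $4$; the form of Theorem \ref{thm:rat} follows his. For non-polynomial quadratic maps, Jones and Manes \cite{JM} give general maximality criteria. Juul et al.\ \cite[Theorem 5]{juul} treat a family in which one critical point maps to the other, using a strictly pre-periodic basepoint.

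As in \cite{odoni,stoll,GJ}, our task is to show that the primitive part of $x_n=\phi^n(0)$ is not a square up to sign. Stoll's method is to find a prime $q\equiv3\pmod4$ dividing $x_k+x_{k+1}$, where $k=n/\rad(n)$. We use a version of it for longer cycles in Lemma \ref{lem:stoll}; a variant for cycles of length two appears in \cite{stoll2}. This method says nothing here when $n$ is square-free, since $x_1=\infty$, and it fails for many other $n$.

To go further we compute Jacobi symbols between different terms of the orbit, and sums of such terms, by alternating quadratic reciprocity with the periodicity of the orbit modulo its own prime divisors. Computations of this kind were made for Lucas and Lehmer sequences by Terjanian \cite{terjanian} and Rotkiewicz \cite{rotkiewicz}. For Theorem \ref{thm:fam} we carry such a computation through the whole Euclidean algorithm and obtain a closed formula (Proposition \ref{prop:step}). There we use the rational preimages of $-1$ found in \cite{GJ}. The use of a rational fixed point in part (3) is the analogue of a family of Li \cite{li2}.

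\section{Background on the critical orbit and the preimage tree}

Throughout, $a=r/s$ is a non-zero rational number outside $I$, with $r+s>0$. Thus $s<0$ exactly when $a<-(3+\sqrt5)/2$. We put $x_n=\phi^n(0)$, so that
$$x_1=\infty,\qquad x_2=1,\qquad x_3=a+1,\qquad x_4=\frac{a^2+3a+1}{(a+1)^2}.$$

\subsection{Signs and reduction}

\begin{lemma}\label{lem:sign}
If $s>0$, then $x_n>0$ for all $n\geq2$. If $s<0$, then $0<x_n\leq1$ for even $n\geq2$, and $x_n\leq a+1<-1$ for odd $n\geq3$.
\end{lemma}

\begin{proof}
If $a\geq-4/27$, then $\phi$ maps $[2/3,\infty)$ into itself. If $a<-(3+\sqrt5)/2$, then $x_4>0$, and $\phi$ maps $(0,1]$ into $(-\infty,a+1]$ and the latter interval into $[x_4,1)$.
\end{proof}

In particular $0$ is not periodic, and $x_i$ and $x_i+x_j$ lie in $\Q^\times$ for $i,j\geq2$.

Let $S$ consist of the real place and the primes dividing $2rs$. The map $\phi$ has good reduction at every prime $p\notin S$. We call such a prime \emph{periodic} if $0$ is periodic modulo $p$, and we then write $\pi(p)$ for its exact period. Note that $\pi(p)\geq3$. For $x\in\Q^\times$, let $\chi_p(x)$ be the Legendre symbol of $xp^{-v_p(x)}$ modulo $p$. The next lemma refines the rigid divisibility proved in \cite[Theorem 1.3]{GJ}.

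\begin{lemma}\label{lem:red}
Let $p\notin S$ and $i,j\geq2$.
\begin{enumerate}
\item If $p$ is not periodic, then $x_i$ is a $p$-adic unit. If in addition $i<j$ and $x_j\equiv-x_i\pmod p$, then $x_{l+j-i}\equiv x_l\pmod p$ for all $l>i$.
\item Suppose that $p$ has period $\pi$. If $\pi\mid i$, then $v_p(x_i)=v_p(x_\pi)>0$. If $i\equiv1\pmod\pi$, then $v_p(x_i)=-2v_p(x_\pi)$ and $\chi_p(x_i)=\chi_p(-1)$. Otherwise $v_p(x_i)=0$. Moreover, $x_i/x_j\equiv1\pmod p$ whenever $i\equiv j\pmod\pi$.
\item If $p$ is periodic, then $v_p(x_i+x_j)=\min\{v_p(x_i),v_p(x_j)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $p$, the only preimage of $\infty$ is $0$. This and the evenness of $\phi$ give (1).

For (2), the function $\phi^\pi$ is even and has good reduction, so $\phi^\pi(z)\in x_\pi+z^2\Z_p$ for $z\in p\Z_p$. By induction $x_i/x_\pi\equiv1\pmod p$ whenever $\pi\mid i$. For such $i$ we also have $x_{i+1}x_i^2\equiv a\equiv-x_{\pi-1}^2\pmod p$. All the assertions of (2) follow.

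Part (3) is immediate from (2) if $i\equiv j\pmod\pi$. Otherwise $x_{i+1}$ and $x_{j+1}$ have different reductions in $\mathbb{P}^1(\mathbb{F}_p)$. Hence so do $x_i$ and $-x_j$, and there is no cancellation in $x_i+x_j$.
\end{proof}

\subsection{A criterion for maximality}

\begin{definition}
An integer $n\geq3$ is \emph{good} if there is a periodic prime $p\notin S$ with $\pi(p)=n$ and $v_p(x_n)$ odd.
\end{definition}

Criteria of the following kind are standard \cite{stoll,JM}. We include the proof for our family.

\begin{lemma}\label{lem:crit}
\begin{enumerate}
\item We have $G_n=\Aut(T_n)$ if and only if the numbers $-a,x_3,\dots,x_{n+1}$ are independent in $\Q^\times/\Q^{\times2}$.
\item Let $n\geq2$, and suppose that $G_{n-1}$ is transitive on level $n-1$. If $x_nx_{n+1}$ is not a square, then $G_n$ is transitive on level $n$. If $n+1$ is good, then $[K_n:K_{n-1}]=2^{2^{n-1}}$ and $G_n$ is transitive on level $n$.
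\end{enumerate}
\end{lemma}

\begin{proof}
The preimages of $\beta$ are the square roots of $a/(\beta-1)$. Let $\delta_n$ be the product of $a/(\beta-1)$ over $\beta\in\phi^{-(n-1)}(0)$. Then $\delta_1=-a$. For $n\geq2$ every pole of $\phi^{n-1}$ is double, and $\phi^{n-1}(\infty)=x_n$. Hence
$$\phi^{n-1}(z)=x_n\,Q(z)^{-2}\prod_\beta(z-\beta)$$
for some monic $Q\in\Q[z]$. Setting $z=1$ shows that $\delta_n$ equals $x_nx_{n+1}$ up to a square.

The sign of the Galois action on level $j$ is the character of $\Q(\sqrt{\delta_j})$. The signs on levels $1,\dots,n$ identify the abelianization of the $2$-group $\Aut(T_n)$ with $\{\pm1\}^n$, and no proper subgroup surjects onto it. This proves (1).

Under the hypothesis of (2), $\delta_n$ is the norm of $a/(\beta-1)$ from $\Q(\beta)$, which gives the first assertion. For the second, consider the subsets of level $n-1$ over which the product of the $a/(\beta-1)$ is a square in $K_{n-1}$. They form an $\mathbb{F}_2$-vector space on which the $2$-group $G_{n-1}$ acts. If $K_n/K_{n-1}$ is not maximal, this space is non-zero and so has a non-zero fixed vector. By transitivity, $\delta_n$ is then a square in $K_{n-1}$.

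Now let $p$ have period $n+1$, with $v_p(x_{n+1})$ odd. Then $v_p(\delta_n)$ is odd. On the other hand, no $\beta\in\phi^{-j}(0)$ with $j\leq n-2$ reduces to $\infty$ or $1$ at a prime above $p$, since then $x_{j+1}$ or $x_{j+2}$ would reduce to $0$. Hence $p$ is unramified in $K_{n-1}$, and $\delta_n$ is not a square there. So $K_n/K_{n-1}$ is maximal, and transitivity follows.
\end{proof}

\section{Local information and quadratic symbols}

\subsection{The symbols}

Let $(x,y)_v$ be the Hilbert symbol; see \cite[Chapter III]{serre}. We use freely the identities $(x,-x)_v=(x,1-x)_v=1$. For $2$-adic units, $(x,y)_2=-1$ exactly when $x\equiv y\equiv3\pmod4$, and $(2,y)_2=-1$ exactly when $y\equiv\pm3\pmod 8$. For $x,y\in\Q^\times$ define the bimultiplicative symbols
$$[x,y]=\prod_{p\notin S}\chi_p(x)^{v_p(y)},\qquad B(x,y)=\prod_{v\in S}(x,y)_v.$$
Call $x$ and $y$ \emph{disjoint} if there is no $p\notin S$ at which both have odd valuation. The product formula for the Hilbert symbol gives
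\begin{equation}\label{eq:rec}
[x,y]=B(x,y)\,[y,x]\qquad\text{if $x$ and $y$ are disjoint.}
\end{equation}
In particular $[x,y]=B(x,y)$ if $x$ is an $S$-unit. We write
$$\eps(y)=[-1,y]=B(-1,y),\qquad \eps_d=\eps(x_d)\ \text{ for $d\geq2$},\qquad\eps_1=1.$$

Suppose that $\gcd(i,j)\leq2$. By Lemma \ref{lem:red}, $x_i$ and $x_j$ are disjoint. Moreover, outside $S$ the sum $x_i+x_j$ has odd valuation only at non-periodic primes, so it is disjoint from every $x_d$.

\begin{lemma}\label{lem:sym}
Let $d\geq3$ and $i,j\geq2$.
\begin{enumerate}
\item If $i\equiv j\pmod d$, then $[x_i,x_d]=[x_j,x_d]$. If $i\equiv1\pmod d$, then $[x_i,x_d]=\eps_d$.
\item $[x_{d-1},x_d]=B(x_{d-1},-x_d)$, and $[x_{d-2},x_d]=B(x_{d-2},x_d)$ if $d\geq5$.
\item $[a+2,x_d]=B(a+2,-x_d)$.
\item $[2a+1,x_d]$ equals $B(2a+1,2x_d)$ for odd $d$, and $B(2a+1,-x_d)$ for even $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{lem:red}(2). It gives $[x_d,x_{d-1}]=\eps_{d-1}$ (trivially so for $d=3$), and $[x_d,x_{d-2}]=[x_2,x_{d-2}]=1$ for $d\geq5$. Eq.~\ref{eq:rec} now gives (2).

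If $a\equiv-2\pmod p$, then $x_d\equiv-1$ for all $d\geq3$. If $a\equiv-1/2\pmod p$, then $x_d\equiv1/2$ for odd $d\geq 3$ and $x_d\equiv-1$ for even $d\geq4$. Parts (3) and (4) follow from Eq.~\ref{eq:rec}.
\end{proof}

\subsection{The orbit at the places in $S$}

Write $x\sim_vy$ if $x/y$ is a square in $\Q_v$. Let $S_1$ consist of the odd primes dividing $s$, together with the real place if $s<0$. Let $S_0=S\setminus(S_1\cup\{2\})$, and put
$$\sigma=\prod_{v\in S_1}(-1,a)_v=\prod_{v\in S_1}(a,a)_v=(-1,s)_2.$$

\begin{lemma}\label{lem:local}
Let $i,j\geq2$. All congruences below are in $\Z_2$.
\begin{enumerate}
\item If $v\in S_0$, then $x_i\sim_v1$, $x_i+x_j\sim_v2$ and $2a+1\sim_v1$.
\item If $v\in S_1$, then $x_i\sim_va^i$ and $2a+1\sim_v2a$. Moreover, $x_i+x_j\sim_v2a^i$ if $i$ and $j$ have the same parity, and $x_i+x_j\sim_va$ otherwise.
\item Suppose that $rs$ is even and $i,j\geq3$. Then $x_4\equiv1+rs\pmod4$, and $x_i/x_j\equiv1\pmod8$ if $i$ and $j$ have the same parity. If $r$ is even, then $x_i\equiv a+1\pmod{16}$. If $s$ is even, then $(x_i+x_{i+1})/a\equiv1\pmod4$.
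\item Suppose that $rs$ is odd, and put $c=a+1$ and $e=a+c^2$. Then $x_i\sim_2c$, $e$ or $1$ according as $i$ is $0$, $1$ or $2$ modulo $3$. If $i$ and $j$ are distinct modulo $3$, then $x_i+x_j\sim_2w$ for a unit $w$. Here $w\equiv a\pmod4$ if one of $i,j$ is $1$ modulo $3$, and $w\equiv a+2\pmod4$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
At the real place, (1) and (2) follow from Lemma \ref{lem:sign}. At an odd prime dividing $r$, every $x_i$ reduces to $1$. At an odd prime dividing $s$, induction shows that $x_i$ reduces to $1$ for even $i$, and $x_i/a$ reduces to $1$ for odd $i$.

For (3), note that $x_4=1+rs/(r+s)^2$. If $r$ is even, every $x_i$ is a unit, so $a/x_i^2\equiv a\pmod{16}$. Let $s$ be even. If $x_i$ is a unit, then $x_{i+1}/x_3\equiv1\pmod8$, and then $x_{i+2}\equiv x_4\pmod{16}$ is again a unit. Thus $x_i+x_{i+1}\in a(1+8\Z_2)+2\Z_2$, and the last claim follows since $1/a\in2\Z_2$.

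For (4), recall that $c\in2\Z_2$. If $x_i\equiv1\pmod{c^4}$, as is the case for $i=2$, then successively
$$x_{i+1}\equiv c\pmod{2c^4},\qquad c^2x_{i+2}\equiv e\pmod{16},\qquad x_{i+3}\equiv1\pmod{c^4}.$$
Since $e\equiv a\pmod4$, all the assertions follow.
\end{proof}

By (1), the places in $S_0$ contribute $1$ to every value of $B$ computed in Section \ref{sec:good}, and we will ignore them there. Note that $a+2=x_2+x_3$ is covered by the lemma.

\subsection{Tests for goodness}

For $n\geq3$, put $k=n/\rad(n)$ and
$$D(n)=\{kt: t\mid\rad(n),\ kt\geq3\},\qquad\theta_n=\prod_{d\in D(n)}x_d.$$

\begin{lemma}\label{lem:test}
The integer $n$ is good if and only if $v_p(\theta_n)$ is odd for some $p\notin S$. In particular, $n$ is good in each of the following cases:
\begin{enumerate}
\item $[M,\theta_n]=-1$ for some $M\in\Q^\times$;
\item $k\geq2$ and $\theta_n$ is not a square in $\Q$.
\end{enumerate}
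\end{lemma}

\begin{proof}
Let $\pi\geq3$. The elements of $D(n)$ divisible by $\pi$ correspond to the square-free divisors of $n/\pi$ if $\pi\mid n$, and there are none otherwise. So their number is even unless $\pi=n$. With Lemma \ref{lem:red} this gives the first assertion, and (1) follows.

If $k\geq2$, then $D(n)$ contains an even number of odd integers, and also an even number of multiples of $3$. By Lemma \ref{lem:local}, $\theta_n$ is then positive and has even valuation at every prime in $S$. This gives (2).
\end{proof}

The case $P=1$ of the next lemma is the argument of \cite{stoll}, as adapted in \cite{GJ}.

\begin{lemma}\label{lem:stoll}
Let $k\geq2$ and $P\geq1$, and put $g=\gcd(k,P)$. Assume that $P\mid k$, or that $P\mid2k$ and $n$ is not a power of $2$. If $\eps(x_k+x_{k+P})=-\eps_g$, then $n$ is good.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:red}, the periodic primes contribute exactly $\eps_g$ to $\eps(x_k+x_{k+P})$. So there is a non-periodic prime $q\equiv3\pmod4$ with $x_{k+P}\equiv-x_k\pmod q$. Modulo $q$, the $x_l$ with $l>k$ are units and have period dividing $P$.

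If $P\mid k$, then $x_{kt}\equiv-x_k$ for all $t>1$, and $\rad(n)$ has an even number of divisors. In the other case, $x_{kt}\equiv-x_k$ for odd $t>1$ and $x_{kt}\equiv x_{2k}$ for even $t$. There $\rad(n)$ has an even number of divisors of each parity. In both cases $\chi_q(\theta_n)=\chi_q(-1)=-1$, and Lemma \ref{lem:test}(2) applies.
\end{proof}

\section{Primitive prime divisors of odd multiplicity}\label{sec:good}

\begin{proposition}\label{prop:odd}
If $rs$ is odd, then every $n\geq5$ is good.
\end{proposition}

\begin{proof}
Let $c$ and $e$ be as in Lemma \ref{lem:local}(4), and put $\eta=(-1,a)_2$ and $\kappa=(-1,c)_2$. We first record some $2$-adic symbols. We have $-e=(1-c)(1+c^2/a)$. The second factor is a square if $a\equiv3\pmod4$. If $a\equiv1\pmod4$, it is $5$ modulo $8$ and $v_2(c)=1$. Hence $(c,-e)_2=-\eta$. Next, $(a+2,-c)_2=1$, $(2a+1,-1)_2=-1$ and $(2a+1,2)_2=-\eta$. Finally $(2c,-2a-1)_2=1$, whence $(2a+1,c)_2=-\eta\kappa$.

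Lemmas \ref{lem:sym} and \ref{lem:local} now give the following values for $d\geq3$. The three entries in braces correspond to $d\equiv0,1,2\pmod3$, and the power of $\sigma$ is the contribution of $S_1$.
\begin{align}
[x_{d-1},x_d]&=\sigma^{d+1}\cdot\{1,\,-\eta,\,\eta\},\label{eq:t1}\\
[a+2,x_d]&=\sigma^{d+1}\cdot\{1,\,-\eta,\,-\eta\},\label{eq:t2}\\
[x_{d-2},x_d]&=\sigma^{d}\cdot\{-\eta\kappa,\,1,\,1\}\qquad(d\geq5),\label{eq:t3}\\
[2a+1,x_d]&=\sigma w_d\cdot\{-\eta\kappa,\,\eta,\,1\}.\label{eq:t4}
\end{align}
Here $w_d=-\eta$ for odd $d$ and $w_d=-1$ for even $d$. Also $\eps_3=\sigma\kappa$.

\textbf{Case 1.} Suppose that $k=2$ or $3\mid k$. Since $n\geq5$, it is not a power of $2$. Let $g$ be the largest power of $2$ dividing $k$. Both $P=g$ and $P=2g$ divide $2k$ and satisfy $\gcd(k,P)=g$. Put
$$N=(x_k+x_{k+g})(x_k+x_{k+2g}).$$
At each $v\in S_1$ we have $N\sim_v1$ if $k$ is even, and $N\sim_v2$ if $k$ is odd. The indices $k$, $k+g$, $k+2g$ are distinct modulo $3$, and $k\not\equiv1\pmod3$. So $N$ is a $2$-adic square times a unit congruent to $a(a+2)\equiv3\pmod4$. Thus $\eps(N)=-1$, and one of the two values of $P$ satisfies the hypothesis of Lemma \ref{lem:stoll}.

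\textbf{Case 2.} Suppose that $k\geq4$ and $3\nmid k$. Put
$$y=x_kx_{2k},\qquad N_1=x_{k+1}+x_{2k+1},\qquad N_2=x_{2k-1}+x_{2k}.$$
If $q\notin S$ and $v_q(N_i)$ is odd, then $q$ is not periodic, and Lemma \ref{lem:red}(1) gives $x_{kt}\equiv x_{2k}\pmod q$ for all $t\geq2$. Hence
$$[\theta_n,N_i]=[y,N_i]=B(y,N_i)\,[N_i,y].$$
Note that $y\sim_2e$, and that $y\sim_va^k$ for $v\in S_1$.

If $p\notin S$ and $v_p(y)$ is odd, then $\pi(p)$ divides $2k$ but not $k$. So $x_{2k+1}$ has a pole at $p$ and $x_{k+1}$ does not, which gives $\chi_p(N_1)=\chi_p(-1)$. Therefore $[\theta_n,N_1]=B(y,-N_1)$. The places in $S_1$ contribute $1$, because $N_1\sim_va$ when $k$ is odd. Up to a $2$-adic square, $-N_1$ is a unit congruent to $-(a+2)\equiv a\pmod4$. So $[\theta_n,N_1]=\eta$.

Modulo any prime $p\notin S$ with $\pi(p)\mid2k$ we have $N_2\equiv x_{2k-1}$. By Lemma \ref{lem:sym}(1) and Eq.~\ref{eq:t1},
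$$[N_2,y]=[x_{k-1},x_k]\,[x_{2k-1},x_{2k}]=-\sigma^k.$$
One of $2k-1$ and $2k$ is $1$ modulo $3$, so Lemma \ref{lem:local} gives $B(y,N_2)=\sigma^k\eta$. Thus $[\theta_n,N_2]=-\eta$.

We conclude that $[\theta_n,N_1N_2]=-1$. Hence $\theta_n$ is not a square, and $n$ is good.

\textbf{Case 3.} Suppose that $k=1$. By Lemma \ref{lem:sym}(1) and Eqs.~\ref{eq:t1} and \ref{eq:t2}, for $d\in D(n)$ we have $[(a+2)x_{n-1},x_d]=-1$ exactly when $d\equiv2\pmod3$. By Lemma \ref{lem:test}(1) we may therefore assume that $D(n)$ has an even number of elements $d\equiv2\pmod3$.

Let $M=(2a+1)x_{n-2}$. If $3\mid n$, then $[x_{n-2},x_3]=\eps_3$, and Eq.~\ref{eq:t4} gives $[M,x_3]=1$. For the other $d\in D(n)$, Eqs.~\ref{eq:t3} and \ref{eq:t4} give
$$[M,x_d]=\{-\eta,\,-1,\,-\eta\}\quad\text{for odd $d\geq5$},\qquad[M,x_6]=-\sigma.$$

Suppose that $n$ is even, and let $\omega$ be the number of its prime factors other than $3$. Then $D(n)$ has $2^{\omega-1}-1$ elements $d\equiv2\pmod3$. Our assumption forces $\omega=1$, so $n=6$. In this case $[M,\theta_6]=-\sigma$ and $[a+2,\theta_6]=\sigma$.

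Suppose that $n$ is odd. It has an even number of divisors prime to $3$, one of which is $1$. So $D(n)$ has an odd number of elements $d\equiv1\pmod3$. If $3\nmid n$, it follows that $[M,\theta_n]=-1$. If $3\mid n$, then $D(n)$ also has an odd number of multiples of $3$ other than $3$ itself, so $[M,\theta_n]=\eta$ and $[a+2,\theta_n]=-\eta$.

In every case Lemma \ref{lem:test}(1) applies to $M$ or to $(a+2)M$.
\end{proof}

\begin{proposition}\label{prop:even}
If $(r,s)$ is congruent modulo $4$ to one of $(0,3)$, $(3,0)$, $(2,1)$, $(1,2)$, $(3,2)$, then every $n\geq5$ is good. If $(r,s)\equiv(2,3)\pmod4$, then every even $n\geq4$ is good.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:local}, at every place in $S$ the square class of $x_d$, for $d\geq3$, depends only on the parity of $d$. The same lemma gives, for $i\geq3$,
\begin{gather*}
\eps_3=(-1)^{(r+s-1)/2},\qquad\eps_4=(-1)^{rs/2},\qquad\eps(x_i+x_{i+2})=\eps_i,\\
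\eps(x_i+x_{i+1})=\begin{cases}\eps_3&\text{if $r$ is even,}\\(-1)^{(r-1)/2}&\text{if $s$ is even.}\end{cases}
\end{gather*}

We claim that $B(x_3,x_4)=1$ if $4\mid r$ or $2\mid s$. Only the place $2$ can contribute. If $4\mid r$, both entries are $1$ modulo $4$. If $2\mid s$, then $(-a,x_4)_2=1$ because $x_4=1+a/x_3^2$. Moreover $-x_3/a=-(r+s)/r$ and $x_4$ are units, one of which is $1$ modulo $4$. This proves the claim.

Now $(a+2,-x_3)_v=1$ for all $v$. Also $(x_3(a+2),-x_4)_v=1$, since $-x_3^2x_4=1-x_3(a+2)$. So if $4\mid r$ or $2\mid s$, Lemma \ref{lem:sym}(3) gives
\begin{equation}\label{eq:a+2}
[a+2,x_d]=\begin{cases}1&\text{for odd $d\geq3$,}\\B(x_3,-x_4)=\eps_3&\text{for even $d\geq4$.}\end{cases}
\end{equation}
If $r\equiv2\pmod4$, then $x_3x_4\sim_21$ and $2a+1\equiv5\pmod8$, so Lemma \ref{lem:sym}(4) gives
\begin{equation}\label{eq:2a+1}
[2a+1,x_dx_{d'}]=B(2a+1,-2x_3x_4)=(2a+1,-2)_2=-1
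\end{equation}
for odd $d\geq3$ and even $d'\geq4$.

Modulo $2$, the numbers of odd and of even elements of $D(n)$ are $(1,0)$ if $k=1$ and $n$ is odd, $(1,1)$ if $k=1$ and $n$ is even, and $(0,1)$ if $k=2$. For $k\leq2$, the table below lists an $M$ with $[M,\theta_n]=-1$, as one reads off from the values of $\eps_3$, $\eps_4$ and Eqs.~\ref{eq:a+2} and \ref{eq:2a+1}. For $k\geq3$ it lists a value of $P$ to which Lemma \ref{lem:stoll} applies.
$$
\begin{array}{c|rr|ccc|c}
(r,s)&\eps_3&\eps_4&\substack{k=1\\ n\text{ odd}}&\substack{k=1\\ n\text{ even}}&k=2&k\geq3\\ \hline
(0,3),\ (3,0)&-1&1&-1&-1&a+2&P=1\\
(2,1)&-1&-1&-1&2a+1&-1&P=1\\
(1,2)&-1&-1&-1&a+2&-1&P=2\\
(3,2)&1&-1&&-1&-1&P=1\\
(2,3)&1&-1&&-1&-1&P=2\text{ if $k$ is even}
\end{array}
$$
Two cases of the proposition remain.

\textbf{Case 1.} Suppose that $(r,s)\equiv(3,2)$ and that $n\geq5$ is odd and square-free. For odd $d\geq5$, Lemma \ref{lem:sym}(2) and the claim give
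\begin{equation}\label{eq:32}
[x_{d-1},x_d]=B(x_4,-x_3)=\eps_4=-1.
\end{equation}
If $3\nmid n$, it follows that $[x_{n-1},\theta_n]=-1$. So let $n=3n'$, and put $y_j=x_{3j}/x_3$. For odd $j$, this is a square at every place in $S$. If $p\notin S$ and $v_p(y_j)$ is odd, then $\pi(p)\mid3j$ and $\pi(p)\neq3$.

We show by induction on $i+j$ that $[y_i,y_j]=1$ for coprime $i,j\geq1$. This is clear if $i$ or $j$ is $1$. Since $y_i$ and $y_j$ are disjoint and one of $i,j$ is odd, Eq.~\ref{eq:rec} gives $[y_i,y_j]=[y_j,y_i]$. So we may assume $i>j$, and then $[y_i,y_j]=[y_{i-j},y_j]$ by Lemma \ref{lem:red}(2). This completes the induction. For odd $j$ we also have $[x_3,y_j]=[y_j,x_3]=1$, because $y_j\equiv1$ modulo every prime of period $3$.

Choose $i\geq1$ with $3i\equiv-1\pmod{n'}$. For each divisor $d>1$ of $n'$ we have shown that $[x_{3i},y_d]=1$, while $[x_{3i},x_d]=-1$ by Eq.~\ref{eq:32}. Up to a square, $\theta_n$ is the product of $x_dy_d$ over these $d$, which are odd in number. Hence $[x_{3i},\theta_n]=-1$.

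\textbf{Case 2.} Suppose that $(r,s)\equiv(2,3)$, that $n$ is even, and that $k\geq3$ is odd. Put $N=x_{2k}+x_{2k+2}$. If $q\notin S$ and $v_q(N)$ is odd, then modulo $q$ we have $x_{kt}\equiv x_{2k+1}$ for odd $t>1$ and $x_{kt}\equiv-x_{2k}$ for even $t>2$. The number of divisors $t$ of $\rad(n)$ of each of these two kinds is odd. Since $x_kx_{2k+1}$ is a square at every place in $S$, we obtain
$$[\theta_n,N]=[-x_kx_{2k+1},N]=\eps(N)\,[N,x_k]\,[N,x_{2k+1}].$$
Here $\eps(N)=\eps_4=-1$. If $\pi(p)\mid k$, then $N\equiv1\pmod p$, so $[N,x_k]=1$. If $\pi(p)\mid2k+1$, then $\chi_p(N)=\chi_p(x_{2k+2})=\chi_p(-1)$, so $[N,x_{2k+1}]=\eps_3=1$. Thus $[\theta_n,N]=-1$, and $\theta_n$ is not a square.
\end{proof}

\section{Galois-theoretic results over $\Q$}

To prove Theorem \ref{thm:fam} we must still treat odd $n$ for certain parameters in the class $(2,3)$. We do this first.

\medskip
\noindent\textbf{Notation.} Let $a=-2u^2$ with $u>0$, so that $(r,s)=(2u^2,-1)$. We consider two situations, and define $W_P$ for $P\geq3$ in each:
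\begin{itemize}
\item[(I)] $u\equiv3\pmod4$, and $W_P=(x_{P+1}+u)/(u-1)$;
\item[(II)] $u=2m^2-1$ with $m>0$ and $m\equiv3\pmod4$, and $W_P=(mx_P+u)/(1-m)$.
\end{itemize}
For $P,d\geq3$ we put $E(P,d)=[W_P,x_d]$.
\medskip

The reason for these definitions is that $\phi(-u)=-1$, and that $\phi(-u/m)=-u$ in (II). Note that $x_d\equiv-1\pmod{16}$ in $\Z_2$ for $d\geq3$, and that $x_d\equiv-1\pmod p$ for every odd prime $p$ dividing $u^2-1$. In (II), $u^2-1=4m^2(m^2-1)$.

\begin{lemma}\label{lem:E}
For $P,d\geq3$ we have $E(P+d,d)=E(P,d)=E(P,d+P)$. Extend $E(P,d)$ to all $P\in\Z$ by periodicity modulo $d$. Then:
\begin{enumerate}
\item $E(1,d)=1$ for all $d\geq3$;
\item $E(0,d)=1$ and $E(2,d)=-1$ for odd $d\geq3$;
\item $E(P,P+1)=-1$ for all $P\geq3$, and $E(P,P+2)=1$ for odd $P\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $W_P=1+(x_{P+1}+1)/(u-1)$ in (I), and $W_P=-(2m+1)-m(x_P+1)/(m-1)$ in (II). So $W_P\equiv1\pmod8$ in $\Z_2$. By Lemma \ref{lem:sign}, $W_P$ has sign $(-1)^{P+1}$. At a prime dividing $u$ it is a unit, congruent to $-1$ in (I) and to $m/(1-m)$ in (II). Hence $B(W_P,x_d)=-1$ exactly when $P$ is even and $d$ is odd. In particular $B(W_P,x_{d+P})=B(W_P,x_d)$.

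Suppose that $p\notin S$ and that $v_p(W_P)$ is odd or positive. We claim that
\begin{equation}\label{eq:W}
x_{P+1}\equiv-u\quad\text{and}\quad x_{P+2}\equiv-1\pmod p.
\end{equation}
If $p$ divides the denominator $u-1$ or $1-m$, then $u\equiv1\pmod p$ and the claim is clear. In (II), a prime dividing $m$ has $W_P\equiv-1\pmod p$, so it does not occur. At all other primes the poles of $W_P$ have even order. So $x_{P+1}\equiv-u$ in (I) and $x_P\equiv-u/m$ in (II), and the claim follows.

As $x_{P+2}\equiv-x_2$, Lemma \ref{lem:red} shows that $p$ is not periodic and that $x_{d+P}\equiv x_d\pmod p$ for $d\geq3$. So $W_P$ and $x_d$ are disjoint, and Eq.~\ref{eq:rec} gives $E(P,d+P)=E(P,d)$.

Now let $p$ be periodic. Then $p\nmid u^2-1$ and $v_p(W_P)\leq0$. By Lemma \ref{lem:red}(2), $\chi_p(W_P)$ depends only on $P$ modulo $\pi(p)$, which gives $E(P+d,d)=E(P,d)$. Explicitly, $\chi_p(W_P)$ is the value of $\chi_p$ at the following number:
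$$
\begin{array}{c|ccc}
&P\equiv0&P\equiv1&P\equiv2\\ \hline
\text{(I)}&-1/(u-1)&(u+1)/(u-1)&-(2u+1)\\
\text{(II)}&-u/(m-1)&m/(m-1)&-(2m-1)(m+1)/(m-1)
\end{array}
$$
If $z$ is a positive divisor of $u^2-1$, then Eq.~\ref{eq:rec} gives $[z,x_d]=B(z,-x_d)=1$. This proves (1).

Let $d$ be odd. Then $[-1,x_d]=\eps_3=1$, and in (II) we have $[u,x_d]=B(u,x_d)=(u,-1)_2=1$. So $E(0,d)=1$. Put $z=2u+1$ in (I) and $z=2m-1$ in (II). Then $z$ divides $2a+1$, so $x_d\equiv1/2$ modulo each prime factor of $z$. Since $z\equiv5$ or $7\pmod8$,
$$E(2,d)=[z,x_d]=B(z,2x_d)=(z,-2)_2=-1.$$

Finally, Eqs.~\ref{eq:rec} and \ref{eq:W} give
$$E(P,P+2)=B(W_P,-x_{P+2}),\qquad E(P,P+1)=B(W_P,-ux_{P+1}).$$
The first symbol is $1$ for odd $P$. In the second, only the primes dividing $u$ contribute. It therefore equals the Jacobi symbol $\bigl(\frac{-1}{u}\bigr)=-1$ in (I), and $\bigl(\frac{m(1-m)}{u}\bigr)$ in (II). In (II) we have $u\equiv1$ modulo $8$ and modulo $m-1$, so the last symbol equals $\bigl(\frac{u}{m}\bigr)=\bigl(\frac{-1}{m}\bigr)=-1$.
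\end{proof}

\begin{proposition}\label{prop:step}
Let $d\geq3$ and $P\in\Z$.
\begin{enumerate}
\item If $\gcd(P,d)=1$, let $P'$ be the inverse of $P$ modulo $d$ with $0<P'<d$. Then $E(P,d)=-1$ if and only if $P'>d/2$.
\item If $d$ is odd and $\gcd(P,d)>1$, then $E(P,d)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1) by induction on $d$, and we may assume $0<P<d$. For $P=1$, $2$, $d-2$, $d-1$ we have $P'=1$, $(d+1)/2$, $(d-1)/2$, $d-1$ respectively, and Lemma \ref{lem:E} gives the assertion.

Otherwise $P\geq3$ and $d-P\geq3$, so $E(P,d)=E(P,d-P)$. Write $PP'=1+jd$ with $0<j<P$. Then $P'>d/2$ if and only if $2j\geq P$. We also have $P(P'-j)=1+j(d-P)$ and $0<P'-j<d-P$. So the pair $(P,d-P)$ has the same value of $j$, and the induction is complete.

For (2), put $g=\gcd(P,d)$, which is odd and at least $3$. The Euclidean algorithm and Lemma \ref{lem:E} give $E(P,d)=E(g,g)=E(0,g)=1$.
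\end{proof}

\begin{proposition}\label{prop:special}
In situations \textup{(I)} and \textup{(II)}, every odd $n\geq3$ is good.
\end{proposition}

\begin{proof}
It suffices to find $P\geq3$ with $\prod_{d\in D(n)}E(P,d)=-1$. If $n$ is square-free, take $P\equiv-1\pmod n$. Then every factor is $-1$, and $D(n)$ has an odd number of elements.

Otherwise $k\geq3$. Write $n=n_1n_2$, where $n_1=k\rad(k)$ and $n_2$ is the product of the primes dividing $n$ exactly once. The integer $h=(k+1)/2$ is prime to $n_1$, so we may choose $P\geq3$ with
$$Ph\equiv1\pmod{n_1},\qquad P\equiv0\pmod{n_2}.$$
Let $d=kt\in D(n)$. If $\gcd(t,n_2)>1$, then $E(P,d)=1$ by Proposition \ref{prop:step}(2). If not, then $d\mid n_1$, and the inverse of $P$ modulo $d$ is $h$. We have $h>kt/2$ only for $t=1$. So exactly one factor is $-1$.
\end{proof}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:rat}]
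By Propositions \ref{prop:odd} and \ref{prop:even}, every $n\geq5$ is good. The first assertion follows by induction from Lemma \ref{lem:crit}(2). It shows that $G_\infty=\Aut(T_\infty)$ if and only if $G_3=\Aut(T_3)$. The second assertion is then Lemma \ref{lem:crit}(1) with $n=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
We have $(r,s)=(a,1)$ for $a>0$ and $(r,s)=(-a,-1)$ for $a\leq-3$, so Theorem \ref{thm:rat} applies.

For any integer $a\notin\{0,-1,-2\}$, the number $a^2+3a+1$ is positive and prime to $a(a+1)$. It is a square only for $a=-3$, as one sees from $4(a^2+3a+1)=(2a+3)^2-5$. Also $-a(a+1)<0$. So $-a$, $a+1$ and $a^2+3a+1$ are independent modulo squares exactly when $a\neq-3$ and neither $-a$ nor $a+1$ is a square. This proves the first assertion.

Suppose that $-a$ is not a square. For the second assertion it suffices to show that $G_3$ is transitive on level $3$. The number $x_3x_4$ is never a square, so by Lemma \ref{lem:crit}(2) we need only treat level $2$. The same lemma does this unless $a+1=c^2$ for an integer $c$, which under our hypotheses must be even.

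In that case put $\beta=\sqrt{-a}$. We need $a/(\beta-1)=\beta^2/(1-\beta)$ to be a non-square in $\Q(\beta)$. If $1-\beta=(y+y'\beta)^2$ with $y,y'\in\Q$, then comparing traces and norms gives $2y^2=1\pm c$. This is impossible because $1\pm c$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fam}]
In (1) and (2), $-a$ is twice a square and $a+1<0$. In (3), $-a<0$ and $a+1\equiv5\pmod8$. So $G_3=\Aut(T_3)$ by the preceding proof and Lemma \ref{lem:crit}(1). By Lemma \ref{lem:crit}(2), it remains to show that every $n\geq5$ is good.

In (1) we are in situation (I). In (2) we are in situation (I) if $m$ is even, and in situation (II) if $m\equiv3\pmod4$. Propositions \ref{prop:even} and \ref{prop:special} finish these cases.

In (3), $\theta_n$ is positive and is a unit at every prime in $S$, so it suffices to show that it is not a square. For $j\geq2$, the number $x_j+b$ is positive and is $3$ modulo $4$. It is congruent to $1$ or $2$ modulo each odd prime dividing $a$. Hence $\eps(x_j+b)=-1$, and there is a prime $q\notin S$ with $q\equiv3\pmod4$ and $x_j\equiv-b\pmod q$. Since $\phi(\pm b)=b$, we have $x_l\equiv b\pmod q$ for all $l>j$.

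If $\#D(n)$ is even, take $j=\min D(n)$, so that $\theta_n\equiv-b^{\#D(n)}\pmod q$. If $\#D(n)$ is odd, take $j=2$, so that $b\equiv-1$ and $\theta_n\equiv-1\pmod q$. In both cases $\theta_n$ is a non-residue modulo $q$.
\end{proof}

\begin{remark}
Let $a\leq-6$ be any integer with $a\equiv2\pmod4$. Then $-a$ is not a square and $x_nx_{n+1}<0$ for $n\geq2$, so every $G_n$ is transitive on level $n$. Proposition \ref{prop:even} and Lemma \ref{lem:crit}(2) therefore give $[K_n:K_{n-1}]=2^{2^{n-1}}$ for all odd $n$. For general $a$ in this class, the even levels $n\geq4$ remain open.
\end{remark}

\end{document}
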